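# Shuffling, colour locking and arctic curves for coupled tilings of the Aztec diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating and Nicoletti found a shuffling algorithm for $k$ interacting domino tilings of the Aztec diamond, for weights that are constant along one family of diagonals. We extend it from $2N$ to $4N$ parameters, so that the weights vary in both diagonal directions. We then analyse their model at every interaction strength $t\ne1$. The $k$ height functions agree up to $O(1)$. For homogeneous weights, the four corner arcs of the arctic curve are given by explicit formulas, and two of them have GUE Tracy–Widom fluctuations.

## 1. Results

### The model

Fix $k\ge2$ and $t>0$. Write $(y)_n=\prod_{l=0}^{n-1}(1-yt^l)$ and $\theta=\min(t,1/t)$.

The Aztec diamond $A_N$ consists of the unit squares with centres $(x,y)\in(\mathbb Z+\frac12)^2$ and $|x|+|y|\le N$. Such a square lies on *diagonal* $y-x+N$, and is *white* if this number is odd. A domino has type R, L, U or D according as it extends right, left, up or down from its white square.

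A *$k$-tiling* consists of $k$ tilings, with colours $1,\dots,k$. An *interaction* is a white square together with colours $a<a'$ whose types there are RR, RL, RU or UL. Let $I$ be the number of interactions.

For $1\le i,j\le N$, *block* $(i,j)$ is the $2\times2$ square centred at $(j-i,\,i+j-1-N)$. Every domino position lies in exactly one block. The bottom, top, left and right halves of a block have types R, L, U and D respectively.

### Previous work

The main theorem of Keating and Nicoletti [KN] is a shuffling algorithm for the weight $t^I$, multiplied by $c_i$ for each R domino and by $b_{N+1-i}$ for each L domino in block $(i,j)$. They point out that their local relations do not handle general edge weights, in contrast with the case $k=1$ [P].

Corteel, Gitlin and Keating [CGK] introduced the model, computed its partition function, and found arctic curves for $t=0$ and $t\to\infty$. At $t=1$ the colours are independent, and [JPS, J2] apply. For a related measure, [ABW2] treats finitely many diagonals.

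I know of no earlier arctic curve or edge fluctuation theorem for other $t$. Appendix B of [KN] observes that all colours appear to have the same large-scale behaviour, and leaves this unexplained.

### A shuffle with four families of parameters

Take real sequences $(c_i),(b_i),(r_i),(s_i)$. In block $(i,j)$ of $A_N$ put $(c,b,r,s)=(c_i,b_{N+1-i},r_j,s_{N+1-j})$. A domino position used by exactly $n$ colours has, according to its type, the weight

$$f_R(n)=\prod_{l=0}^{n-1}(c-rt^{-l}),\qquad f_L(n)=\prod_{l=0}^{n-1}(b+st^{l}),$$

$$f_U(n)=\prod_{l=0}^{n-1}(1+brt^{l}),\qquad f_D(n)=\prod_{l=0}^{n-1}(1-cst^{k-1-l}).$$

The weight of a $k$-tiling is $t^I$ times the product over all positions. Assume that all factors with $0\le l<k$ are positive, for all indices. The model of [KN] is $r\equiv s\equiv0$.

Consider a $k$-tiling of $A_{N-1}$ and a block of $A_N$. Let $C$ be the set of colours with no domino inside the block, and $K$ the set of colours with two. Let $n_R,n_L,n_U,n_D$ count, by type, the colours with exactly one. Put

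$$e(a)=n_R+n_U+\#\{a'\in C:a'>a\}+\#\{a'\in K:a'<a\}.$$

For $J\in\{C,K\}$ and $A\subseteq J$, put

$$\omega_J(A)=t^{\sum_{a\in A}e(a)}f_R(n_R+|A|)\,f_L(n_L+|A|)\,f_U(n_U+|J\setminus A|)\,f_D(n_D+|J\setminus A|).$$

**Theorem 1.** Perform the following independently in each block.

1. Slide each single domino to the opposite half of the block, and delete the pairs.
2. Choose $A\subseteq C$ with probability proportional to $\omega_C(A)$. Create horizontal pairs for the colours in $A$ and vertical pairs for those in $C\setminus A$.

This maps the weighted law on $k$-tilings of $A_{N-1}$ to that of $A_N$. Starting from $A_0$, it samples exactly in $O(k^2N^3)$ arithmetic operations. The partition function is $\prod_{i+j\le N+1}(-c_ib_j)_k\,(r_is_j)_k$.

For $r\equiv s\equiv0$ the colours choose independently, with odds $bc\,t^{e(a)}$. This is the theorem of [KN]. A factorized domain-wall partition function with four families of parameters appears in [ABW1], so I claim novelty here for the sampler and not for the product formula.

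### Asymptotics

From now on $r\equiv s\equiv0$ and $t\neq1$. Fix a square. Let $h_a$ count the squares on its diagonal, weakly north-east of it, that are covered by U or L dominoes of colour $a$. Up to a deterministic affine change, this is the height function of colour $a$.

**Theorem 2 (colour locking).** For all $N$, all positive $c_i,b_i$, every square and every integer $j\ge1$,

$$\mathbb P\big(\max_a h_a-\min_a h_a\ge kj\big)\le k\theta^{j}.$$

Thus, with high probability, the $k$ height functions are everywhere within $O(\log N)$ of each other. This proves the symmetry observed in [KN].

Now take $c_i\equiv1$ and $b_i\equiv u>0$. Put $m=N+1-n$. Define $X^a$ so that the maximal run of D dominoes of colour $a$ at the north-east end of diagonal $2n-1$ has length $m-X^a$. These runs form the frozen region at the east corner. Set

$$d=\begin{cases}1,&t<1,\\ k,&t>1,\end{cases}\qquad P(w)=\frac1d\sum_{l=0}^{d-1}\frac{w}{t^l-w},\qquad Q(w)=\frac1d\sum_{l=0}^{d-1}\frac{ut^l}{w+ut^l},$$

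$$\Phi_{n,m}(w)=nP(w)+mQ(w),\qquad g(n,m)=\inf_{0<w<1}\Phi_{n,m}(w).$$

**Theorem 3 (arctic curve).** If $n/N\to\nu\in(0,1)$, then $X^a/N\to g(\nu,1-\nu)$ in probability, for every colour $a$.

For $m\le un$ we have $g=m$. For $m>un$ and $t<1$,

$$g=\frac{u(m-n)+2\sqrt{unm}}{1+u}.$$

This is an arc of an ellipse that depends on neither $t$ nor $k$. For $t>1$ the arc is an envelope of a rational family of lines depending on both.

**Theorem 4 (fluctuations).** Let $t<1$ and $n=\lfloor\nu N\rfloor$ with $0<\nu<1/(1+u)$. Put

$$\sigma^3=\frac{\sqrt u\,(\sqrt m-\sqrt{un})^2(\sqrt n+\sqrt{um})^2}{(1+u)^3\sqrt{nm}}.$$

Then $(\max_aX^a-g(n,m))/\sigma$ converges in law to the GUE Tracy–Widom distribution $F_2$.

At $t=1$ the limit is $F_2^k$ instead.

**The other corners.** Each is the east corner of a model with different parameters:

| Corner | Parameters replacing $(t,u)$ |
|---|---|
| north | $(1/t,\ 1/u)$ |
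| south | $(t,\ t^{1-k}/u)$ |
| west | $(1/t,\ ut^{k-1})$ |

To see this, note that each colour has $\#R=\#L$ and $\#U=\#D=\binom{N+1}2-\#R$.

Reflection in $y=x$ replaces $I$ by the count $I'$ of UU, UD, UR, RD. The sum $I+I'$ counts all pairs whose first letter is R or U, so it is constant (compare [CGK, Lemma 6.1]). This gives the first row.

Reflection in $y=-x$, with the colour order reversed, replaces $I$ by the count $I''$ of DD, UD, LD, UL. Then

$$I-I''=\sum_{a<a'}(\#R_a-\#D_{a'})=(k-1)\sum_a\#R_a+\text{const}.$$

This gives the second row, and composing the two maps gives the third.

So for each $t\ne1$, Theorem 3 covers all four corners and Theorem 4 covers two. I do not determine the limit shape in the disordered region, or the additional cusp-shaped frozen regions seen in [KN].

## 2. Proof of Theorem 1

A *pattern* assigns to each block and colour one of the symbols R, L, U, D, $C$, $K$. We use the classical shuffling lemma [EKLP, P] in the following form. A pattern arises from tilings of $A_{N-1}$, with $C$ meaning empty and $K$ a pair, if and only if it arises from tilings of $A_N$, with $C$ meaning a pair and $K$ empty. In either case the pairs may be oriented freely.

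Fix a pattern. An old R, L, U or D domino in block $(i,j)$ of $A_N$ lies respectively in block $(i,j)$, $(i-1,j-1)$, $(i-1,j)$ or $(i,j-1)$ of $A_{N-1}$. Hence the old and new dominoes of a block use the same four functions $f$.

**Interactions.** The white squares of a block are the upper-left and lower-right ones before the move, and the other two after it. The interactions of colours $a<a'$ are therefore sums over blocks of the following expressions, where brackets denote indicators about dominoes inside the block:

- before: $[a\text{ has R}][a'\text{ has no D}]+[a\text{ has U}][a'\text{ has L}]$;
- after: $[a\text{ has R}][a'\text{ has R or U}]+[a\text{ has neither L nor D}][a'\text{ has L}]$.

Suppose all pairs are vertical. Both expressions then equal $1$ for the symbol pairs RR, RL, RU, UL, R$C$, $K$L, and equal $0$ otherwise.

In either expression, turning the pair of colour $a$ horizontal adds one for each single R or U, each larger colour in $C$, and each smaller colour in $K$. So it adds $e(a)$, however the other pairs are oriented.

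The ratio of the total new weight of the pattern to its total old weight is therefore $\prod_{\rm blocks}W_C/W_K$, where $W_J=\sum_{A\subseteq J}\omega_J(A)$.

**The local identity.** We claim that

$$\frac{W_C}{W_K}=\frac{(-bc)_{n_R+n_U+|C|}}{(-bc)_{n_R+n_U+|K|}}\cdot\frac{(rs)_{n_L+n_U+|C|}}{(rs)_{n_L+n_U+|K|}}.\tag{1}$$

We may take the parameters generic and conclude by continuity.

Let $F_J(y)=\prod_{a\in J}(1+yt^{e(a)})$. As $a$ runs from $0$ to $k$, consider

$$n_R+n_U+\#\{a'\in C:a'>a\}+\#\{a'\in K:a'\le a\}.$$

This steps down from $e(a)+1$ to $e(a)$ at $a\in C$, and up from $e(a)$ to $e(a)+1$ at $a\in K$. Hence

$$F_C(y)/F_K(y)=(-y)_{n_R+n_U+|C|}\big/(-y)_{n_R+n_U+|K|}.$$

The rest of the argument is symmetric in $C$ and $K$, so assume $\delta=|C|-|K|\ge0$. The $t$-binomial theorem gives

$$F_C(y)=F_K(y)\sum_l\binom\delta l_t\,t^{\binom l2+l(n_R+n_U+|K|)}y^l.$$

Take a term of $W_K$, and let $m_R,m_L,m_U,m_D$ be the arguments of its four functions $f$. They sum to $k-\delta$. Moreover $m_R+m_U=n_R+n_U+|K|$ and $m_L+m_U=n_L+n_U+|K|$. We obtain $W_C$ by multiplying each such term by

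$$\sum_l\binom\delta l_t t^{\binom l2+l(m_R+m_U)}\frac{f_R(m_R+l)f_L(m_L+l)f_U(m_U+\delta-l)f_D(m_D+\delta-l)}{f_R(m_R)f_L(m_L)f_U(m_U)f_D(m_D)}.$$

With $\tilde c=ct^{m_R}$, $\tilde b=bt^{m_U}$ and $\tilde s=st^{m_L+m_U}$, this equals

$$\sum_l\binom\delta l_t(-\tilde br)_{\delta-l}\,(\tilde c\tilde st^l)_{\delta-l}\prod_{i=0}^{l-1}(\tilde ct^i-r)(\tilde b+\tilde st^i)=(-\tilde b\tilde c)_\delta\,(r\tilde s)_\delta.$$

This polynomial identity is the $q$-Pfaff–Saalschütz sum. It follows by comparing coefficients of $x^\delta$ in Heine's transformation [GR, §1.4],

$${}_2\phi_1(\gamma/\alpha,\gamma/\beta;\gamma;t,x)=\frac{(\gamma x/\alpha\beta)_\infty}{(x)_\infty}\,{}_2\phi_1(\alpha,\beta;\gamma;t,\gamma x/\alpha\beta),$$

at $(\alpha,\beta,\gamma)=(\tilde c/r,-\tilde s/\tilde b,\tilde c\tilde s)$. The multiplier is the same for every term, which proves (1).

**Telescoping.** The number $n_R+n_U+|C|$ counts the colours whose new domino at the lower-left square lies inside the block. The number $n_R+n_U+|K|$ counts those whose new domino at the upper-right square lies outside it.

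The upper-right square of block $(i,j)$ is the lower-left square of block $(i,j+1)$. So the first factors in (1) telescope over $j$ to $(-c_ib_{N+1-i})_k$. Using the other two squares, the second factors telescope over $i$ to $(r_js_{N+1-j})_k$.

The ratio is thus independent of the pattern, so patterns have the same law at both ranks. Step 2 samples the correct conditional law given the pattern. The partition function follows by induction.

To sample $A$, tabulate the elementary symmetric polynomials of the numbers $t^{e(a)}$ over initial segments of $C$. Draw $|A|$ first, and then draw the elements backwards. This takes $O(k^2)$ operations per block. ∎

## 3. Particles

Put a particle of colour $a$ and *coordinate* $x$ at the *site* $p=kx+a$. A tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^k)$ has particles of colour $a$ at the coordinates $\lambda^a_i-i$. The vacuum $\mathbf 0$ occupies the sites $p\le0$. Write $|\lambda|$ for the total size and $X(\lambda)=\max_a\lambda_1^a$.

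Let $v=\sqrt t$. The operator $J_p$ moves a particle from $p$ to $p+k$, with a factor $v$ for each particle passed. It gives zero if the move is impossible. Call each such passing an *exchange*.

Let $\mathcal H(c)$ apply the factors $1+cJ_p$ in increasing order of $p$, and let $\mathcal E(b)$ apply $1+bJ_p$ in decreasing order. These add horizontal and vertical ribbon strips, weighted by spin. In one such step, the number of exchanges between two particles depends only on their own initial and final sites.

We use the following relations of [KMS, LLT]; see [L, Part 1]. On configurations that differ from $\mathbf 0$ at finitely many sites, all $\mathcal H$'s and $\mathcal E$'s commute, and

$$\mathcal E^*(b)\mathcal H(c)=(-bc)_k\,\mathcal H(c)\mathcal E^*(b),\qquad \mathcal H^*(z)\mathcal H(c)=(cz)_k^{-1}\,\mathcal H(c)\mathcal H^*(z).\tag{2}$$

Here $*$ denotes transpose, and the second relation requires $cz\max(1,t^{k-1})<1$.

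A *process* is a random history from $\mathbf0$ to $\mathbf0$ with a prescribed sequence of up-steps $\mathcal H$ and down-steps $\mathcal E^*$ or $\mathcal H^*$, weighted by the product of the matrix elements. Consider a state preceded by up-steps with product $\mathcal A$ and followed by down-steps with product $\mathcal B^*$. By (2), its law is

$$\mathbb M(\mathcal A;\mathcal B)(\lambda)\propto\langle\lambda|\mathcal A|\mathbf0\rangle\langle\lambda|\mathcal B|\mathbf0\rangle.$$

**Tilings are processes.** Under the standard bijection [KN, §2], U and L dominoes carry particles. The diagonals then form a history with steps $\mathcal H(c_1),\mathcal E^*(b_N),\dots,\mathcal H(c_N),\mathcal E^*(b_1)$. An R domino is a jump to the right, and an L domino is a jump to the left.

The interactions RR, RL, RU record a smaller colour jumping right over a larger one. The interaction UL records a larger colour jumping left over a smaller one. These are exactly the exchanges that leave the smaller colour on the right.

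Each pair of particles ends in its initial order, so these are half of all exchanges, and the weights agree. In Theorems 3 and 4 we have $X^a=\lambda_1^a$, where

$$\lambda\sim\mathbb M_{n,m}:=\mathbb M(\mathcal H(1)^n;\mathcal E(u)^m).$$

**The shuffle as a growth rule.** This is the construction of [BF] used in [KN]. Take operators $\mathcal A_i$ of type $\mathcal H$, and $\mathcal B_j$ of type $\mathcal E$ or $\mathcal H$. Put $\mathbf 0$ on the axes of $\mathbb Z_{\ge0}^2$, and successively sample $\lambda(i,j)=\lambda$ with probability proportional to

$$\langle\lambda|\mathcal A_i|\lambda(i-1,j)\rangle\,\langle\lambda|\mathcal B_j|\lambda(i,j-1)\rangle.\tag{3}$$

By (2), the normalizing constant is proportional to the sum over $\lambda(i-1,j-1)$ of the two matrix elements involving that state. By induction, every down-right path between the axes carries a process. In particular $\lambda(i,j)\sim\mathbb M(\mathcal A_1\cdots\mathcal A_i;\mathcal B_1\cdots\mathcal B_j)$, and $\lambda(i,j)$ increases in $i$ and $j$.

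**Clusters.** A *cluster* $\xi$ is a finite configuration of $q\in\{1,k\}$ particles of distinct colours. List its coordinates $x_1\ge\dots\ge x_q$ in decreasing order of site. Its *width* is $x_1-x_q$. Put

$$|\xi|=\sum_i x_i,\qquad\psi_z(\xi)=z^{|\xi|}\,t^{\sum_i(i-1)x_i}\,v^{\mathrm{inv}(\xi)},$$

where $\mathrm{inv}$ counts the pairs whose left particle has the larger colour.

Counting exchanges pair by pair gives $\langle\lambda|\mathcal H(z)|\mathbf0\rangle=\psi_z(\lambda_1^1,\dots,\lambda^k_1)$ if each $\lambda^a$ has at most one row. Otherwise this matrix element is zero.

By (2) for $q=k$, and directly for $q=1$, $\psi_z$ is therefore a left eigenvector of $\mathcal H(c)$ and $\mathcal E(b)$ acting on clusters. The eigenvalues are $1/(cz)_q$ and $(-bz)_q$.

The reflection $p\mapsto k+1-p$ transposes these operators. It sends $\psi_z$ to $\psi_{\bar z}$, where $\bar z=t^{1-q}/z$. So $\psi_z$ is also a left eigenvector of $\mathcal E^*(b)$, with eigenvalue $(-b\bar z)_q$. In all three cases $\psi_{\bar z}$ is a right eigenvector with the same eigenvalue.

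For such an operator $\mathcal O$, with eigenvalue $\Lambda(z)$, define a step of the *$z$-walk* by the Markov kernel

$$\frac{\psi_z(\xi')\langle\xi'|\mathcal O|\xi\rangle}{\Lambda(z)\psi_z(\xi)}.$$

It has two properties that we will use.

- **(W1)** The increments of $|\xi|$ are independent, with generating functions $y\mapsto\Lambda(zy)/\Lambda(z)$.
- **(W2)** If $t>1$ and the initial width is $0$, the width has exponential tails, uniformly in time.

For (W2), note that $\psi_z\psi_{\bar z}\asymp t^{-\sum_{i<j}(x_i-x_j)}$ is an invariant measure and is finite modulo translation. A fixed multiple of it dominates the initial law, and hence all later laws.

## 4. Colour locking

Fix a state of any process. Let $h(p)$ count the particles at $p,p+k,p+2k,\dots$, and put $D_p=h(p+1)-h(p)$. Let $S(p)$ count all particles at sites $\ge p$.

**Lemma 5.** There is a $\sigma$-field $\mathcal S_p$ that determines $S(p)$ and integers $\ell_p\ge0$, $\epsilon_p\in\{0,1\}$ with the following property. Given $\mathcal S_p$,

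$$D_p=-\epsilon_p+\eta_1+\dots+\eta_{\ell_p},$$

where the $\eta_i$ are independent signs with $\mathbb P(\eta_i=-1)=t/(1+t)$.

The proof uses the loop-orientation idea of [BKW]. A related loop weight for double dimers appears in [DKOPT].

*Proof.* Call $\{p',p'+1\}$ a *cell* when $p'\equiv p\pmod k$. Its state is $0$ if empty, $2$ if full, $-$ if only $p'$ is occupied, and $+$ if only $p'+1$ is occupied.

Split every step into its factors, treating the two factors of a cell as a single move. Let $\mathcal S_p$ record the entire history of moves, except for the signs.

Jumps outside the cells have weights that do not depend on the signs. Up to factors determined by $\mathcal S_p$, the nontrivial moves of two adjacent cells that involve signs are the following, together with their transposes:

| Move | Weight |
|---|---|
| $(\pm,0)\to(0,\pm)$ and $(2,\pm)\to(\pm,2)$ | $1$ |
| $(2,0)\to(+,-)$ and $(+,-)\to(0,2)$ | $v$ |
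| $(2,0)\to(-,+)$ and $(-,+)\to(0,2)$ | $1$ |

Draw time upwards. The half-filled cells trace disjoint simple curves, which are determined by $\mathcal S_p$. Choosing the signs amounts to orienting these curves, with $+$ meaning upwards. The weight is $v$ for each extremum of time at which a curve turns clockwise.

A clockwise loop has two more clockwise than anticlockwise extrema. Hence the loops are oriented independently, with odds $v^2=t$ in favour of clockwise.

The vacuum has a half-filled cell only when $p\equiv0\pmod k$, and that cell has sign $-$. In this case there is one open curve, directed from the final time to the initial time.

Now $D_p$ is the signed number of crossings of the horizontal half-line to the right of $p-\frac12$. A loop surrounding the endpoint contributes $-1$ if clockwise and $+1$ otherwise. Other loops contribute $0$, and the open curve contributes $0$ or $-1$. ∎

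*Proof of Theorem 2, for any process.* Since $\mathbb E\,t^{\eta_i}=1$, Markov's inequality gives, for real $j>0$,

$$\mathbb P(D_p\ge j\mid\mathcal S_p)\le\theta^j\quad(t>1),\qquad\mathbb P(D_p\le-j-1\mid\mathcal S_p)\le\theta^j\quad(t<1).\tag{4}$$

At coordinate $x$ we have $h_a=h(kx+a)$, and $D_{kx+1}+\dots+D_{kx+k}\in\{0,-1\}$. Put $q=\max h_a-\min h_a$. If $q\ge1$, some proper subsum of these $k$ terms equals $\pm q$. Considering it and its complement, we find among the $k$ terms

$$\text{one that is }\ge\frac{q-1}{k-1},\quad\text{and one that is }\le-\frac q{k-1}.\tag{5}$$

If $q\ge kj$, these two terms are at least $j$ and at most $-j-1$ respectively. Apply (4) and a union bound. ∎

Call $\max_a\lambda^a_1-\min_a\lambda_1^a$ the *spread* of $\lambda$.

**Lemma 6.** If $t>1$, the expected spread of any state of any process is at most a constant $C(k,t)$.

*Proof.* Put $\tau=(t-1)/(t+1)$. By Lemma 5,

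$$\tau\,[\ell_p+\epsilon_p\ge1]\le-\mathbb E(D_p\mid\mathcal S_p).$$

Also $-\sum_pD_p[S(p)\le j]$ telescopes to $h(p_0)\le j$, where $p_0$ is the least site with $S(p_0)\le j$. Since $|\lambda|$ is integrable, we may take expectations term by term, which gives

$$\sum_p\mathbb P\big(\ell_p+\epsilon_p\ge1,\ S(p)\le j\big)\le j/\tau.$$

The spread counts the coordinates $x$ with $\min h_a=0$ and $\max h_a=q\ge1$. At such an $x$, we have $S(p)\le kq$ for $kx<p\le kx+k$. One of these $D_p$ is nonzero. If $q\ge2$, one of them is at least $(q-1)/(k-1)$, by (5).

Since $D_p\neq0$ forces $\ell_p+\epsilon_p\ge1$, (4) bounds the expected spread by $\tau^{-1}\sum_{q\ge1}kq\,\theta^{(q-1)/(k-1)}$. ∎

## 5. An exact tail and the upper bound

For $\alpha,\beta\in(0,1)$ define

$$\Psi(\alpha,\beta)=\exp\Big(d\int_\alpha^\beta\Phi_{n,m}(w)\frac{dw}w\Big)=\prod_{l=0}^{d-1}\Big(\frac{t^l-\alpha}{t^l-\beta}\Big)^n\Big(\frac{1+ut^l/\alpha}{1+ut^l/\beta}\Big)^m.$$

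Take $\alpha<\beta$, and put $\rho=\alpha/\beta$, $z=\alpha t^{1-d}$ and $z'=1/\beta$. Run (3) with

$$\mathcal A_1=\dots=\mathcal A_n=\mathcal H(1),\quad\mathcal A_{n+1}=\mathcal H(z'),\qquad\mathcal B_1=\dots=\mathcal B_m=\mathcal E(u),\quad\mathcal B_{m+1}=\mathcal H(z).$$

Write $\hat\lambda=\lambda(n+1,m+1)$. Let $\Sigma(\lambda)$ be $X(\lambda)$ if $t<1$, and $\sum_a\lambda_1^a$ if $t>1$. A $\mathrm{Geom}(y)$ variable takes the value $j\ge0$ with probability $(1-y)y^j$.

**Lemma 7.** We have

$$\lim_{x\to\infty}\rho^{-x}\,\mathbb P(\Sigma(\hat\lambda)\ge x)=\kappa\,\Psi(\alpha,\beta),\qquad\text{where }\ \kappa\le\prod_{l=1}^{k-1}\frac{1-\theta^l\rho}{1-\theta^l}.$$

This also holds for $k=1$, with $\kappa=1$.

*Proof.* **The case $n=m=0$.** Let $\lambda^\circ\sim\mathbb M(\mathcal H(z');\mathcal H(z))$. By (2), $|\lambda^\circ|$ is distributed as a sum of independent $\mathrm{Geom}(\rho\theta^l)$ variables, $0\le l<k$.

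The sequence $\rho^{-y}\mathbb P(\Sigma(\lambda^\circ)=y)$ is nondecreasing. For $t>1$ this is because $\Sigma(\lambda^\circ)=|\lambda^\circ|$. For $t<1$ it is because advancing the rightmost particle is an injection that multiplies the weight by $\rho$. Call the limit $(1-\rho)\kappa$. The bound on $\kappa$ follows from $\Sigma(\lambda^\circ)\le|\lambda^\circ|$.

Up to bounded factors, the weight $\psi_z\psi_{z'}$ of $\lambda^\circ$ equals

$$\rho^{x_1}\prod_{i\ge2}(\rho t^{2i-2})^{x_i}\quad(t<1),\qquad\rho^{\sum x_i}\,t^{-\sum_{i<j}(x_i-x_j)}\quad(t>1).$$

Condition on $\Sigma(\lambda^\circ)=y$ and let $y\to\infty$. Then the $d$ rightmost particles form a cluster of tight width that tends to infinity, while the configuration of the other particles remains tight.

**Adding variables.** Consider the kernel

$$\mu\to\mu':\qquad\text{const}\cdot\langle\mu'|\mathcal O|\mu\rangle\frac{\langle\mu'|\mathcal B|\mathbf0\rangle}{\langle\mu|\mathcal B|\mathbf0\rangle}.$$

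By (2), the normalizing constant does not depend on $\mu$, and the kernel maps $\mathbb M(\mathcal A;\mathcal B)$ to $\mathbb M(\mathcal{OA};\mathcal B)$. Scaling the parameter of $\mathcal O$ shows that the law of $|\mu'|-|\mu|$ does not depend on $\mu$ either.

Starting from $\lambda^\circ$, apply $m$ such steps with $\mathcal O=\mathcal E(u)$ and $\mathcal B=\mathcal H(z')$. Then apply $n$ steps with $\mathcal O=\mathcal H(1)$ and $\mathcal B=\mathcal E(u)^m\mathcal H(z)$. As $\mathbb M$ is symmetric in its two arguments, the result has the law of $\hat\lambda$.

The increase $\Delta$ of $\Sigma$ is at most the increase $\bar\Delta$ of the size. The variable $\bar\Delta$ is independent of $\lambda^\circ$. It is distributed as a sum of independent Bernoulli variables and geometric variables with ratios at most $\alpha<\rho$. So $\mathbb E\rho^{-\bar\Delta}<\infty$.

Suppose the leading cluster $\xi$ is more than $m+2$ coordinates ahead of all other particles, and fix its colours. For either choice of $\mathcal B$, the quantity $\langle\mu|\mathcal B|\mathbf0\rangle$ then factors into a function of the other particles times $\psi_{z'}(\xi)$ or $\psi_z(\xi)$ respectively. For the second choice we use that $\psi_z$ is a left eigenvector of $\mathcal E^*(u)$. The matrix elements of $\mathcal O$ also factor as long as the two groups stay apart.

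Since $\bar\Delta$ is tight, they stay apart with probability tending to one as $y\to\infty$. Hence $\Delta$ converges in law to the displacement $\Delta_\infty$ in $m$ steps $\mathcal E(u)$ of the $z'$-walk followed by $n$ steps $\mathcal H(1)$ of the $z$-walk. By (W1), $\mathbb E\rho^{-\Delta_\infty}=\Psi(\alpha,\beta)$.

**Passing to the limit.** We have

$$\rho^{-x}\mathbb P(\Sigma(\hat\lambda)\ge x)=\sum_{j\le x}\frac{\mathbb P(\Sigma(\lambda^\circ)=x-j)}{\rho^{x-j}}\;\rho^{-j}\,\mathbb P\big(\Delta\ge j\mid\Sigma(\lambda^\circ)=x-j\big).$$

The terms are dominated by $(1-\rho)\kappa\rho^{-j}\mathbb P(\bar\Delta\ge j)$, which is summable over $j\in\mathbb Z$. The limit is therefore $\kappa\,\mathbb E\rho^{-\Delta_\infty}$. ∎

**Corollary 8.** Fix $w\in(0,1)$ and $\varepsilon>0$. If $n,m=O(N)$ and $\lambda\sim\mathbb M_{n,m}$, then $\mathbb P(X(\lambda)>\Phi_{n,m}(w)+\varepsilon N)\to0$.

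*Proof.* It suffices to bound $X(\hat\lambda)$. Take $\alpha=w$, a fixed $\beta$ slightly larger, and $y=\lceil\Phi_{n,m}(w)+\varepsilon N\rceil$. Then $\rho^{dy}\Psi$ is exponentially small in $N$.

Let $t<1$. Advancing the rightmost particle of $\hat\lambda$ is an injection that multiplies (3) by $\rho$. So $\rho^{-x}\mathbb P(X(\hat\lambda)\ge x)$ is nondecreasing, and $\mathbb P(X(\hat\lambda)\ge y)\le\kappa\rho^y\Psi$.

Let $t>1$. Consider states with $X(\hat\lambda)=y'$ and spread at most $B$, and lengthen all $k$ first rows to $x\ge y'$. This map is at most $(B+1)^k$-to-one.

Lengthening the rows to $y'$ loses no exchanges, so it multiplies (3) by at least $(zz')^{kB}$. Each further simultaneous unit adds $k(k-1)$ exchanges to each factor of (3), and so multiplies it by $\rho^k$. Letting $x\to\infty$ in Lemma 7, these states have total probability $O_B(\rho^{ky'}\Psi)$.

Summing over $y'\ge y$ and using Lemma 6 gives

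$$\mathbb P(X(\hat\lambda)\ge y)\le O_B(\rho^{ky}\Psi)+C(k,t)/B.$$

Let $N\to\infty$, and then $B\to\infty$. ∎

## 6. The lower bound in Theorem 3

We probe the frozen region with an extra cluster, in the spirit of the tangent method [CS]. Random-walk probes are also used for the six-vertex model in [6V].

First let $n/N$ and $m/N$ have positive limits, with $\lim m/n>u$. The limit of $\Phi_{n,m}/N$ has negative derivative at $0$ and blows up at $1$. Let $w\in(0,1)$ minimize it.

Consider the process $\lambda(0),\dots,\lambda(n+m)$ with $n$ steps $\mathcal H(1)$ followed by $m$ steps $\mathcal E^*(u)$. Then $\lambda(j)\sim\mathbb M_{n',m'}$, where $n'=\min(j,n)$ and $m'=\min(m,n+m-j)$. Write $\Phi_j=\Phi_{n',m'}$.

If $t<1$, fix a colour $a$ and put $Y_j=\lambda^a_1(j)$. If $t>1$, put $Y_j=X(\lambda(j))$, which suffices by Lemma 6. Suppose for a contradiction that, along a subsequence,

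$$\mathbb P\big(Y_n\le\Phi_n(w)-\varepsilon N\big)\ge\varepsilon.$$

**Step 1: an empty corridor.** We show that, for some $\delta>0$ and all large $N$ in the subsequence, the event

$$\mathcal G=\{Y_j\le\Phi_j(w)-3\delta N\text{ for all }j\}$$

has probability at least $\varepsilon/2$.

For $|j-n|\le\varepsilon'N$, with $\varepsilon'$ small, use $Y_j\le Y_n$.

For the other $j$, note that $P'>0>Q'$ and $\Phi_n'(w)=o(N)$. Hence $\Phi_j'(w)/N$ is bounded away from zero, being negative for $j<n$ and positive for $j>n$. For a small fixed $\eta$, one of the values $\Phi_j(w\pm\eta)$ is therefore below $\Phi_j(w)$ by a fixed multiple of $N$. Apply Corollary 8 at $w\pm\eta$. It holds simultaneously for all $j$, because $X(\lambda(j))$ is monotone on each side of $n$, so that a finite grid of times suffices.

**Step 2: an exact identity.** Let $\xi$ be a cluster of $d$ particles, of colour $a$ if $d=1$, all at an integer coordinate

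$$x\in[mQ(w)-2\delta N,\ mQ(w)-\delta N].$$

We may assume that $\delta$ is small enough that $x>0$. For any cluster $\xi'$ with nonnegative coordinates, (2) gives

$$\frac{\langle\mathbf0\cup\xi'|\mathcal E^*(u)^m\mathcal H(1)^n|\mathbf0\cup\xi\rangle}{\langle\mathbf0|\mathcal E^*(u)^m\mathcal H(1)^n|\mathbf0\rangle}=\langle\mathbf0\cup\xi'|\mathcal H(1)^n\mathcal E^*(u)^m|\mathbf0\cup\xi\rangle.\tag{6}$$

Put $z=wt^{1-d}$. Multiply (6) by $\psi_z(\xi')/\psi_z(\xi)$, divide by the $n+m$ eigenvalues, and sum over $\xi'$. Call the result $V_x$. By (W1), the $z$-walk changes $|\xi|$ on average by $dP(w)$ in an up-step and by $-dQ(w)$ in a down-step.

On the right side of (6), the vacuum particles cannot move. So $V_x$ is at most the probability that the $z$-walk still has $|\xi|\ge0$ after $m$ down-steps. Hoeffding's inequality gives

$$V_x\le e^{-c_0N}\quad\text{for some }c_0>0.\tag{7}$$

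**Step 3: a lower bound on $V_x$.** Run the $z$-walk independently of the process, with $n$ up-steps followed by $m$ down-steps. Use translates of a single walk for all $x$. By (W1) and (W2), with probability tending to one, all its coordinates at all times $j$ are at least $\Phi_j(w)-2\delta N-o(N)$.

On this event and on $\mathcal G$, each cluster particle stays far ahead of the process particles of its own colour. The union of the two histories then contributes to the left side of (6), and distinct pairs of histories give distinct unions. Its weight is the product of the two weights and $v^{\mathcal N_x}$, where $\mathcal N_x$ counts exchanges between the cluster and the process.

So $V_x$ is at least the expectation of $v^{\mathcal N_x}$ over an event of probability at least $\varepsilon/3$. If $t>1$, then $v^{\mathcal N_x}\ge1$, which contradicts (7).

Let $t<1$. With probability tending to one, both of the following hold:

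- Every step of the walk has length $O(\log N)$.
- At all times $j$, only the first $O(\log N)$ particles of each colour have coordinate at least $Y_j$. This follows from Theorem 2 for processes and a union bound.

Only these $O(\log N)$ particles can meet the walk, and each makes at most $2m$ jumps in total.

In one step, the number of exchanges between two particles is at most the number of pairs of sites, one visited by each, at distance less than $k$. A given pair is that close for at most two translates $x$. Hence $\sum_x\mathcal N_x=O(N\log^2N)$.

By Jensen's inequality, the average of $V_x$ over $x$ is at least $e^{-O(\log^2N)}$. This again contradicts (7).

With Corollary 8, this proves the law of large numbers when $\lim m/n>u$. Otherwise $g=m+o(N)$, and $\lambda_1^a\le m$ always. For the lower bound, use monotonicity to decrease $n$ to $(1-\eta)m/u$, and let $\eta\downarrow0$. The function $g$ is concave, hence continuous in the open quadrant, and $g(m/u,m)=m$. Theorem 3 follows. ∎

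## 7. Proof of Theorem 4

Let $t<1$. We show that the shuffle dominates a one-colour growth model, and that Lemma 7 forces the two to be close.

### Domination

In the array of Section 5, write $X(i,j)=X(\lambda(i,j))$. Let $c$ be the parameter of $\mathcal A_i$.

Suppose $\mathcal B_j=\mathcal E(u)$, and let $p$ be the rightmost occupied site of $\lambda(i,j-1)$. Take an outcome of (3) in which this particle stays at $p$, and move it to $p+k$. For each particle of the outcome strictly between $p$ and $p+k$, the $\mathcal E$ factor loses one exchange and the $\mathcal H$ factor gains one. So the weight is multiplied by exactly $cu$, and the particle jumps with odds at least $cu$.

Suppose $\mathcal B_j=\mathcal H(z)$. Advancing the rightmost particle of an outcome multiplies (3) by $cz$. So, given the past, $X(i,j)-\max(X(i-1,j),X(i,j-1))$ stochastically dominates $\mathrm{Geom}(cz)$.

We can therefore couple the array, one point at a time, with independent variables $\zeta_{ij}$ so that $X\ge G$. Here $G$ vanishes on the axes and satisfies

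$$G(i,j)=\max\big(G(i-1,j),\,G(i,j-1)+\zeta_{ij}\big)\qquad(j\le m),\tag{8}$$

$$G(i,m+1)=\max\big(G(i-1,m+1),\,G(i,m)\big)+\zeta_{i,m+1}.$$

The $\zeta_{ij}$ are Bernoulli with odds $cu$ for $j\le m$, and $\mathrm{Geom}(cz)$ for $j=m+1$. For $k=1$, rule (3) gives exactly these recursions.

Write $G=G(n,m)$ and $g=g(n,m)$. By [GTW, §3.1] (see also [J1]), applied with success probability $u/(1+u)$,

$$(G-g)/\sigma\Rightarrow F_2.\tag{9}$$

It remains to prove that $(X(n,m)-G)/\sigma\to0$ in probability.

### Comparing exponential moments

Let $w_0$ minimize $\Phi_{n,m}$. A calculation gives $\sigma^3=\frac12w_0^2\Phi_{n,m}''(w_0)$. Fix $\gamma>0$ and put $w_j=w_0e^{j\gamma/\sigma}$. Taylor expansion gives, for fixed $i,j$,

$$\log\Psi(w_i,w_j)=(j-i)\gamma g/\sigma+(j^3-i^3)\gamma^3/3+o(1).\tag{10}$$

Choose $\alpha=w_{-3}$ and $\beta=w_3$, so that $\rho=e^{-6\gamma/\sigma}$. Put

$$M=\max(X(n,m+1),X(n+1,m)),\qquad M^0=\max(G(n,m+1),G(n+1,m)).$$

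Geometric domination at $(n+1,m+1)$ gives $\mathbb E\rho^{-\min(M,x)}\le\rho^{-x}\mathbb P(X(\hat\lambda)\ge x)$, with equality when $k=1$. Applying Lemma 7 for $k$ colours and for one colour,

$$\mathbb E\rho^{-M}\le\kappa\Psi(\alpha,\beta),\qquad\mathbb E\rho^{-M^0}=\Psi(\alpha,\beta).$$

We have $\kappa\le1+O(1/\sigma)$, and $\rho^g\Psi(\alpha,\beta)$ is bounded by (10). Therefore

$$\mathbb E\Big[\rho^{g-M^0}\big(\rho^{-(M-M^0)}-1\big)\Big]\to0.$$

Here $M\ge M^0\ge G$, so by (9) the first factor is bounded away from zero in probability. Thus, for every fixed $\gamma$,

$$(M-M^0)/\sigma\to0\quad\text{in probability}.$$

Since $0\le X(n,m)-G\le(M-M^0)+(M^0-G)$, Theorem 4 follows by letting $\gamma\to\infty$ in the next lemma.

**Lemma 9.** For every $\varepsilon>0$,

$$\limsup_N\mathbb P(M^0-G>\varepsilon\sigma)\le2e^{-\gamma^3}+2e^{-\gamma\varepsilon/2}.$$

This is a one-colour statement. Its proof adapts the comparison method of [CP] and the exit-point estimate of [EJS].

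*Proof.* **Stationary solutions.** Consider solutions of (8) on $[0,n]\times[0,m]$ with other boundary values. If $I,J$ are the increments along the bottom and left sides of a unit square, the increments along its top and right sides are

$$I'=(I+\zeta-J)^+,\qquad J'=\max(J-I,\zeta).\tag{11}$$

For $x,y\in(0,1)$ define two such solutions.

- $G^{\rightarrow x}$ has independent $\mathrm{Geom}(x)$ increments on the horizontal axis, and vanishes on the vertical axis.
- $G^{\uparrow y}$ has independent Bernoulli increments of odds $u/y$ on the vertical axis, and vanishes on the horizontal axis.

Take the two boundaries independent of each other and of the $\zeta_{ij}$. Couple them across parameters so that $G^{\rightarrow x}$ increases in $x$ and $G^{\uparrow y}$ decreases in $y$. Then $G^{x,y}=\max(G^{\rightarrow x},G^{\uparrow y})$ is the solution with both boundaries.

Summing the weight $x^I(u/x)^Ju^\zeta$ over the preimages of $(I',J')$ under (11) gives $(1+u)x^{I'}(u/x)^{J'}$. So along each row or column, $G^{x,x}$ has independent increments with the same laws as on the axes.

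Write $G^{x,y}(n,m)$ as $G^{x,y}(0,m)$ plus the increments along the top row. Tilting by $(y/x)^{G^{x,y}(0,m)}$ changes the boundary odds to $u/x$. Hence, for all $x,y\in(0,1)$,

$$\mathbb E\,(y/x)^{G^{x,y}(n,m)}=\Big(\frac{1+u/x}{1+u/y}\Big)^m\Big(\frac{1-x}{1-y}\Big)^n=\Psi(x,y).$$

**Two exceptional events.** Suppose $G^{\rightarrow w_{-2}}>G^{\uparrow w_{-2}}$ at $(n,m)$. Monotonicity then gives $G^{w_{-1},w_0}=G^{w_{-1},w_{-2}}$ at $(n,m)$. By Cauchy–Schwarz and (10), this event has probability at most

$$\mathbb E\exp\Big(\frac\gamma{2\sigma}\big(G^{w_{-1},w_0}-G^{w_{-1},w_{-2}}\big)\Big)\le\sqrt{\Psi(w_{-1},w_0)\Psi(w_{-1},w_{-2})}=e^{-\gamma^3+o(1)}.$$

Similarly, $G^{\uparrow w_2}>G^{\rightarrow w_2}$ at $(n,m)$ forces $G^{w_0,w_1}=G^{w_2,w_1}$ there, and satisfies the same bound. Discard these two events.

**Comparison of increments.** By the monotonicity of (11), the horizontal increments of $G$ dominate those of $G^{\uparrow w_{-2}}$. Also $G^{\uparrow w_{-2}}\le G^{w_{-2},w_{-2}}$, with equality at $(n,m)$. So

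$$G(n,m)-G(i,m)\ge\sum_{l=i+1}^nI_l,$$

where the $I_l$ are the top-row increments of $G^{w_{-2},w_{-2}}$. These are independent $\mathrm{Geom}(w_{-2})$ variables. It follows that

$$G(n,m+1)-G\le\zeta_{n,m+1}+\max_{1\le i\le n}\sum_{l=i+1}^n(\zeta_{l-1,m+1}-I_l).$$

The same argument with $G^{\rightarrow w_2}$ gives

$$G(n+1,m)-G\le\max_{0\le j\le m}\sum_{l=j+1}^m(\zeta_{n+1,l}-J_l),$$

where the $J_l$ are independent Bernoulli variables of odds $u/w_2$.

Recall that $\zeta_{l,m+1}\sim\mathrm{Geom}(w_{-3})$ and that $\zeta_{n+1,l}$ has odds $u/w_3$. In both random walks, a step $\chi$ therefore satisfies $\mathbb Ee^{\gamma\chi/\sigma}=1$. By Doob's inequality, each maximum exceeds $\varepsilon\sigma/2$ with probability at most $e^{-\gamma\varepsilon/2}$. Finally, $\zeta_{n,m+1}$ is tight. This proves the lemma, and with it Theorem 4. ∎
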